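\documentclass[10pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}

\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\ob}{\mathrm{ob}}
\newcommand{\Ilhd}{\mathrm{I}^\lhd}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\mathsf{a}}
\newcommand{\lb}{\mathsf{b}}
\newcommand{\lc}{\mathsf{c}}

\begin{document}

\title{On the growth of obliquity in hereditarily just infinite pro-$p$ groups}
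\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}Reid attached two generalised obliquity functions to a profinite group, which quantify the just infinite and hereditarily just infinite properties, and asked what growth rates they can have.  We answer this for pro-$p$ groups, up to polynomial equivalence: the obvious linear lower bound is the only restriction, even for hereditarily just infinite groups.  Every growth type that is at least linear, in the sense used for subgroup growth, also occurs.  Our groups are generated by elementary matrices over algebras built from Toeplitz sequences.  Each of them is open in a non-linear, abstractly simple locally compact group.  They also show that hereditarily just infinite pro-$p$ groups cannot be classified up to commensurability by real-valued Borel invariants.\end{abstract}

\paragraph{NB} The prime $p$ is fixed and arbitrary.  Inside a profinite group, the words `subgroup' and `generated' have their topological meaning unless qualified by `abstract'.  Two profinite groups are \emph{commensurable} if they have isomorphic open subgroups.

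\section{Introduction}

\paragraph{Definitions}An infinite profinite group is \emph{just infinite} if all its non-trivial normal subgroups are open, and \emph{hereditarily just infinite} if all its open subgroups are just infinite.  Following Reid \cite{Reid}, let $\Ilhd_n(G)$ be the intersection of the open normal subgroups of index at most $n$ in a profinite group $G$.  For $H \leq G$ put
\[ \Ob_G(H) = H \cap \bigcap \{K \unlhd_o G \mid K \not\le H\},\]
\[ \Ob^*_G(H) = H \cap \bigcap \{K \leq_o G \mid H \le N_G(K), \; K \not\le H\},\]
where the subscript $o$ means open.  The \emph{generalised obliquity functions} of $G$ are
\[ \ob_G(n) = |G:\Ob_G(\Ilhd_n(G))|, \qquad \ob^*_G(n) = |G:\Ob^*_G(\Ilhd_n(G))|. \]

Extending a theorem on pro-$p$ groups from \cite{BGJMS}, Reid proved that an infinite profinite group $G$ is just infinite exactly when $\ob_G$ takes finite values, and hereditarily just infinite exactly when $\ob^*_G$ does.  He then asked which functions arise, and with what growth rates \cite[Question 1]{Reid}.  His own results concern two cases.  He related linear growth of $\ob_G$ for pro-$p$ groups to finite obliquity in the sense of \cite{KLP}, and he gave an exponential upper bound for self-reproducing branch groups.

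Both functions are non-decreasing, and $\ob_G \leq \ob^*_G$.  Moreover $\ob_G(n) \geq n$ whenever $n$ is the index of an open normal subgroup.  In particular
\begin{equation}\label{trivial}\ob_G(n) > n/p \quad \text{for every infinite pro-$p$ group $G$ and every $n$.}\end{equation}

\paragraph{Definitions}Let $f,g: \bN \to \bN$ be non-decreasing.  Write $f \preceq g$ if there is an integer $C$ such that $f(n) \leq g(n^C)^C$ for all large $n$, and write $f \approx g$ if $f \preceq g \preceq f$.  This is the usual comparison of growth functions, applied when indices are measured by their logarithms, as they are in the definition of obliquity.  As in the theory of subgroup growth \cite{LS}, say $g$ has \emph{type} $f$ if there are $a,b>0$ such that $g(n) \leq f(n)^a$ for all large $n$ and $g(n) \geq f(n)^b$ for infinitely many $n$.  The first notion gives a lower bound for all large $n$, while the second allows no change of variable.\\

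Our main result is that (\ref{trivial}) is the only restriction on growth.

\begin{thma}Let $f: \bN \to \bN$ be non-decreasing.\\

(i) The following are equivalent:

\quad (a) $n \preceq f$;

\quad (b) $f \approx \ob_G$ for some just infinite pro-$p$ group $G$;

\quad (c) $f \approx \ob_G \approx \ob^*_G$ for some hereditarily just infinite pro-$p$ group $G$.\\

(ii) If $n \preceq f$, then there is a hereditarily just infinite pro-$p$ group $G$ such that $\ob_G$ and $\ob^*_G$ both have type $f$.\end{thma}

Nothing is assumed about $f$ beyond monotonicity: it may be arbitrarily large and arbitrarily irregular.  Flexible constructions of hereditarily just infinite groups are known, for instance from Golod--Shafarevich groups \cite{EJ} and from iterated wreath products, where a range of subgroup growth types has been realised \cite{Van}.  The difficulty here is that an upper bound for $\ob^*_G$ requires control, at every scale, of all the subgroups normalised by a given open subgroup.\\

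The other theme of \cite{Reid} is the commensurator of a just infinite group.  Barnea, Ershov and Weigel \cite{BEW} studied which profinite groups are open in a topologically simple group.  Among hereditarily just infinite pro-$p$ groups, examples come from isotropic simple algebraic groups over local fields, whereas the Nottingham group over $\bF_p$, $p>3$, is not an example.  We know of no earlier pro-$p$ examples besides the algebraic ones.  It turns out that they exist with every growth rate of obliquity.

\begin{thmb}The groups in parts (i)(c) and (ii) of Theorem A can be chosen so that each is an open subgroup of an abstractly simple locally compact group containing a copy of every finite group.  These simple groups are not linear over any field, and the pro-$p$ groups so obtained fall into $2^{\aleph_0}$ commensurability classes.\end{thmb}

\paragraph{Definition}Let $\mcG$ be the set of normal subgroups $N$ of a free pro-$p$ group $\hat F$ of rank $24$, with the coarsest topology in which $N \mapsto NU$ is locally constant for each $U \unlhd_o \hat F$.  We regard $\mcG$ as the space of the groups $\hat F/N$.\\

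Groups in $\mcG$ are determined by their finite images, so they are classified up to isomorphism by a real-valued Borel invariant (see \cite{Nies}).  Hereditarily just infinite groups are more naturally considered up to commensurability, and here no such classification exists.

\begin{thmc}There is no Borel function $\mcG \to \bR$ that takes the same value on two hereditarily just infinite groups precisely when they are commensurable.\end{thmc}

All three theorems come from one construction.  We take the completed monomial algebra of a sequence in which words of each length recur at a prescribed rate, and the group generated by elementary $3 \times 3$ matrices over its maximal ideal.  Several of the ideas have precedents.  The relation between uniformly recurrent words and just infinite monomial algebras is classical \cite{BBL}, and the matrix model of the algebra is that used by Nekrashevych \cite{Nek}, who also considers Toeplitz sequences.  Comparing normal subgroups with ideals by means of elementary commutators goes back to Bass \cite{Bass}.  The finite matrix rings in the proof of Theorem B are suggested by Bartholdi's branch algebras \cite{Bar} and by Putnam's method of cutting an orbit \cite{Put}.

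\paragraph{Remarks}Theorem A concerns growth rates.  It does not determine the exact functions that occur, nor does it separate $n$ from $n^2$.  For general infinite profinite groups the bound $\ob_G(n) \geq n$ is only guaranteed infinitely often, and we do not classify obliquity functions that repeatedly fall below every power of $n$.

Reid's second question, whether a just infinite group with isomorphic open subgroups of different indices must be virtually abelian, is not settled here; see \cite{NSS} for the $p$-adic analytic case.  Also, the simple groups of Theorem B are not compactly generated.  Thus they lie outside the class studied in \cite{CRW}, which has recently been shown to contain $2^{\aleph_0}$ local isomorphism types \cite{Cas}.

\section{A family of Toeplitz sequences}

\paragraph{Definitions}A \emph{schedule} consists of even integers $0=k_0<k_1<k_2<\cdots$ and odd integers $r_1<r_2<\cdots$ such that $r_i>k_i$ for all $i \geq 1$.  Fix a schedule, and let $v$ be the $2$-adic valuation.  A positive integer $n$ is a \emph{mark} of \emph{level} $i \geq 1$ and \emph{colour} $\delta \in \{0,1\}$ if
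\[ n \equiv 2^{k_i}+2^{r_i}+\delta 2^{r_i+1} \pmod{2^{r_i+2}}. \]
Define a sequence $x=x_1x_2\cdots$ in the four letters $\la,\lb,\lc_0,\lc_1$ by
\[ x_n = \begin{cases} \la & \text{if $v(n)$ is odd,}\\ \lc_\delta & \text{if $n$ is a mark of colour $\delta$,}\\ \lb & \text{otherwise.}\end{cases} \]
A word $w$ of length $|w|$ \emph{occurs at} $n$ if $w=x_n \cdots x_{n+|w|-1}$.  A \emph{factor} of a word or sequence is a block of consecutive letters in it.  Put
\[ z_k = x_{3 \cdot 2^k} \cdots x_{4 \cdot 2^k-1}, \qquad W_s(N) = x_{N-2^s+1} \cdots x_{N+2^s-1}, \]
where $N$ is a positive multiple of $2^s$.  Say $N$ is \emph{$s$-plain} if $v(N) \geq s+2$ and $v(N) \neq r_j$ for all $j$ with $k_j<s$.\\

A factor of length at most $2^s$ that occurs at $n$ lies inside $W_s(N)$, where $N$ is the least multiple of $2^s$ with $N \geq n$.  The following two rules are immediate from the definition.\\

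(R1) If $n$ has at least two non-zero binary digits in the places $0,\dots,s$, then $x_n$ depends only on $n$ modulo $2^{s+2}$.

(R2) If $v(n) \leq k_i$, then $x_n$ depends only on $n$ modulo $2^{r_i+2}$.

\begin{lem}\label{words}(i) If a word of length at least $2^{k+1}$ occurs at $n$ and at $n'$, then $n \equiv n' \pmod{2^k}$.\\

(ii) Two distinct marks of level at least $i$ differ by at least $2^{r_i-1}$.\\

(iii) The word $z_k$ occurs at every positive $n \equiv 3 \cdot 2^k \pmod{2^{k+3}}$.  If $k \geq 2$, it has at least $4^{k-2}$ distinct non-empty factors.\\

(iv) For $s$-plain $N$, the word $W_s(N)$ depends only on its central letter $x_N$.\end{lem}

\begin{proof}(i) Suppose $d=n'-n$ has $v(d)=j<k$.  Among any $2^{k+1}$ consecutive integers there is some $q$ with $v(q)=j+1$, and then $v(q+d)=j$.  Exactly one of $x_q$ and $x_{q+d}$ is $\la$, a contradiction.\\

(ii) Marks of the same level $j$ are congruent modulo $2^{r_j+1}$.  Now take marks of levels $j<l$.  Modulo $2^{r_j+1}$, the first is $2^{k_j}+2^{r_j}$, and the second is either $0$ or $2^{k_l}$ with $k_l<r_j$.  Their difference is therefore congruent to an integer between $2^{r_j-1}$ and $3 \cdot 2^{r_j-1}$.\\

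(iii) The first assertion is (R1) with $s=k+1$.  For the second, take the factors that start at one of the first $2^{k-2}$ letters of $z_k$ and have length in $[2^{k-1},3 \cdot 2^{k-2})$.  They are distinct by (i).\\

(iv) Let $0<|d|<2^s$.  If $d=2^h$ for some $h \geq 0$, then $N+d$ is not a mark, because $N$ is $s$-plain, so $x_{N+d}$ is determined by $h$.  Otherwise $N+d$ has two non-zero digits in the places $0,\dots,s$; for negative $d$, one of them is in place $s$.  By (R1), $x_{N+d}$ is then determined by $d$.\end{proof}

The next lemma bounds the time one must wait to see all words of a given length.

\begin{lem}\label{recur}Every factor of $x$ of length at most $2^{k_i-2}$ is a factor of $z_h$ for all $h \geq r_i+3$.\end{lem}

\begin{proof}Put $s=k_i-2$, and let $N$ be a positive multiple of $2^s$.  It is enough to find a residue class modulo $2^{r_i+2}$ such that $W_s(N')=W_s(N)$ for all positive $N'$ in the class, since $W_s(N)$ then lies in every factor of length $2^{r_i+3}$.

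If $v(N) \leq k_i$, the class of $N$ will do, by (R2).  The same holds if $v(N)=r_j$ with $j<i$, since the central letter is then $\la$ throughout the class and (R2) applies to the other letters.  In all remaining cases $N$ is $s$-plain.  The classes of
\[ 2^{r_i}, \qquad 5 \cdot 2^{k_i}, \qquad 2^{k_i}+2^{r_i}, \qquad 2^{k_i}+3 \cdot 2^{r_i} \]
consist of $s$-plain integers, with letters $\la,\lb,\lc_0,\lc_1$ respectively.  By Lemma \ref{words} (iv), one of these four classes will do.\end{proof}

\paragraph{Definitions}Let $P(\ell)$ be the number of non-empty factors of $x$ of length less than $\ell$.  For $m \geq 0$ put
\[ t(m) = 1+|\{i \geq 1 \mid k_i<m \leq r_i\}|, \qquad Q(m)=4^m t(m). \]
Since the $k_i$ are distinct and even, neither $t(m+1)$ nor $t(m+2)$ exceeds $t(m)+1$.  Hence
\begin{equation}\label{doubling}Q(m+1) \leq 8Q(m), \qquad Q(m+2) \leq 32Q(m).\end{equation}

\begin{lem}\label{count}For $m \geq 2$ we have $Q(m)/32 \leq P(2^m) \leq 64Q(m)$.\end{lem}

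\begin{proof}We first count the words $W_m(N)$.  Away from the centre, the valuations of the positions, and the marks of levels $i$ with $r_i \leq m+1$ together with their colours, are determined by $N$ modulo $2^{m+3}$.  By Lemma \ref{words} (ii) there is at most one further non-central mark.  Its level $i$ satisfies $k_i<m<r_i$, and its place is determined by $i$ and the residue of $N$, since it is congruent to $2^{k_i}$ modulo $2^{m+2}$.  Allowing for $8$ residues, $4$ central letters and $2$ colours, we obtain at most $64t(m)$ words $W_m(N)$.  A factor of length less than $2^m$ is given by such a word, one of $2^m$ starting points and a length.  This proves the upper bound.

For the lower bound, it suffices by (\ref{doubling}) to show that $P(2^{m+2}) \geq Q(m)$ for $m \geq 0$.  Consider the factors with length in $[2^{m+1},2^{m+2})$ that occur at $2^{r_i}-d$, where $0 \leq d<2^m$ and $k_i<m \leq r_i$.  Such a factor determines $d$, by Lemma \ref{words} (i).  It then determines $i$, because $k_i$ is the only $h<m$ for which $2^{r_i}+2^h$ is a mark.  We obtain $2 \cdot 4^m(t(m)-1)$ distinct factors, which is enough if $t(m) \geq 2$.  If $t(m)=1$, use the starting points $2^m-d$ instead.\end{proof}

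\section{The groups and their normal subgroups}

\paragraph{Definitions}Let $\mcM$ be the ring of matrices over $\bF_p$, with rows and columns indexed by the positive integers, that have only finitely many non-zero diagonals below the main one.  Represent a word $w$ by the matrix with entry $1$ in position $(n,n+|w|)$ whenever $w$ occurs at $n$, and $0$ elsewhere.  Concatenation corresponds to multiplication, words that are not factors of $x$ become $0$, and distinct factors have disjoint supports.  Let $\Lambda \subseteq \mcM$ be the ring of all sums $\sum c_w w$, possibly infinite, where $c_w \in \bF_p$ and $w$ runs over the factors of $x$.  Such a sum \emph{involves} $w$ if $c_w \neq 0$.  The sums involving only words of length at least $\ell$ form an ideal $\fm^\ell$, and these ideals make $\Lambda$ a profinite ring.  A \emph{monomial ideal} is an ideal $J \subseteq \fm$ that is the closed span of a set of words.

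Write $\eps_{ij}$ for the $3 \times 3$ matrix units, and $e_{ij}(\alpha)=1+\alpha\eps_{ij}$ for $i \neq j$.  Let $E_\ell$ be the subgroup of the pro-$p$ group $1+M_3(\fm)$ generated by all $e_{ij}(\alpha)$ with $\alpha \in \fm^\ell$.  The \emph{group of the schedule} is $G=E_1$.  For a monomial ideal $J$ put
\[ G(J) = G \cap (1+M_3(J)), \qquad G_\ell=G(\fm^\ell). \]

For distinct $i,j,l$ we have
\begin{equation}\label{stein}[e_{il}(\alpha),e_{lj}(\beta)]=e_{ij}(\alpha\beta),\end{equation}
so $G$ is generated by the $24$ matrices $e_{ij}(w)$ in which $w$ is a letter.  If $\fm/J$ has finite dimension $d$, then
\begin{equation}\label{index}d \leq \log_p|G:G(J)| \leq 9d.\end{equation}

The \emph{leading term} of $g \neq 1$ is the non-zero homogeneous component of $g-1$ of least degree.  Given a subgroup $H$, its leading terms of degree $n$, together with $0$, form a vector space $\fh_n$; put $\fh=\bigoplus \fh_n$.  Write $(a,b)=ab-ba$.  Then
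\begin{equation}\label{comm}[g,h]-1=g^{-1}h^{-1}(g-1,h-1).\end{equation}
So if $g$ and $h$ have leading terms $a$ and $b$, then $(a,b)$ is either $0$ or the leading term of $[g,h]$.\\

Our first task is to show that the off-diagonal leading terms control the diagonal ones.

\begin{lem}\label{diag}Let $J$ be a monomial ideal and let $\ell \geq 1$.  Suppose $H \leq G$ is such that $w\eps_{ij} \in \fh$ whenever $i \neq j$ and $|w| \geq \ell$.  Then $G(J+\fm^{2\ell+1}) \leq HG(J)$.  In particular $G_{2\ell+1} \leq H$, and
\[ G_{2\ell+1} \leq E_\ell \leq G_\ell, \qquad G_\ell\, G(J+\fm^{2\ell+1})=G_\ell\, G(J). \]\end{lem}

\begin{proof}Work over $\Lambda/J$, replacing $G$ and $H$ by their images.  Let $g \in G$ have leading term $a$ of degree $n \geq 2\ell+1$.  By successive approximation, it suffices to show that $a \in \fh_n$.

Let $\tau$ be the permutation of the set of all words of length $n$ that moves the first letter to the end.  The space $\fh_n$ contains all off-diagonal matrices of degree $n$.  It also contains $(u\eps_{ij},u'\eps_{ji})=uu'\eps_{ii}-u'u\eps_{jj}$ whenever $|u|,|u'| \geq \ell$ and $|uu'|=n$.  Hence for distinct $i,j,l$ and every word $w$ of length $n$ we have, modulo $\fh_n$,
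\[ w\eps_{ii} \equiv \tau^\ell(w)\eps_{ll} \equiv w\eps_{jj}, \qquad w\eps_{ii} \equiv \tau^{\ell+1}(w)\eps_{ll} \equiv \tau(w)\eps_{ii}. \]
Thus $a \equiv \sum_O c_O w_O\eps_{11}$.  Here $O$ runs over the orbits of $\tau$, the representative $w_O \in O$ is arbitrary, and $c_O$ is the sum of the coefficients in the trace of $a$ of those words of $O$ that are non-zero in $\Lambda/J$.  If some word of $O$ is zero in $\Lambda/J$, choose it as $w_O$.  It remains to show that $c_O=0$ when no word of $O$ is zero.

Let $V$ be the free module with basis $O$ over $\bF_p[\xi]/(\xi^{n+1})$.  Let a letter send $w \in O$ to $\xi\tau(w)$ if $w$ begins with that letter, and to $0$ otherwise.  A word can act non-trivially only if it is a prefix of a member of $O$, and then it is non-zero in $\Lambda/J$.  So $V$ is a continuous right $\Lambda/J$-module.  A word of length $n$ has trace $\xi^n$ on $V$ if it belongs to $O$, and acts as $0$ otherwise.  Therefore $g$ acts on $V^3$ with determinant $1+c_O\xi^n$.  Every elementary matrix acts with determinant $1$, so $c_O=0$.

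The remaining assertions follow by taking $J=0$ or $H=E_\ell$.\end{proof}

\paragraph{Definition}Let $J_k$ be the monomial ideal spanned by the words that are not factors of $z_k$.\\

The following is the main step.  Its constant does not depend on the schedule.

\begin{prop}\label{key}Suppose $H \leq G$ is normalised by $G_{2^k}$ and is not contained in $G(J_k)$.  Then $H \geq G_{2^{k+26}}$.\end{prop}

\begin{proof}There is $g=1+a \in H$ such that some entry $a_{ij}$ involves a non-empty factor $w$ of $z_k$.  This word need not appear in the leading term, so we begin by removing the unwanted terms of lower degree.

By Lemma \ref{words} (iii), copies of $z_k$ occur with period $2^{k+3}$, and copies of $z_{k+4}$ occur with period $2^{k+7}$.  So we can choose $q$ such that $w$ occurs at $q-|w|$ and the interval $[q-2^k,q+2^k)$ lies within one of these copies of $z_{k+4}$.  After translating by a multiple of $2^{k+7}$, we may also assume
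\[ [q-2^k,\; q+2^{k+8}+2^k) \subseteq [3 \cdot 2^{k+9},\; 4 \cdot 2^{k+9}). \]
Let $y$ be the word of length $2^{k+8}$ occurring at $q$.  By Lemma \ref{words} (i), if $y$ occurs at $q'$, then both $q'$ and $q'+|y|$ are congruent to $q$ modulo $2^{k+7}$.  So $y$ is always preceded by the same $2^k$ letters, and always followed by the same $2^k$ letters.  Hence every non-zero word $uy$ or $yu$ with $|u| \leq 2^k$ is a factor of $z_{k+9}$.

Choose $l \notin \{i,j\}$ and put $b=(a,y\eps_{jl})$.  The $(i,l)$ entry of $b$ is $a_{ij}y$ if $i \neq j$, and $a_{ii}y-ya_{ll}$ if $i=j$.  In either case it involves the factor $wy$.  Indeed, an equation $wy=yu$ would give two occurrences of $y$ at distance $|w| \leq 2^k$, which is impossible.  So the lowest homogeneous component of $b$ has degree at most $|y|+2^k$, and involves only factors of $z_{k+9}$.  By (\ref{comm}), it is the leading term of the element $[g,e_{jl}(y)]$ of $H$.

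Repeat the argument for this element, with $k+9$ in place of $k$, now choosing $w$ from the leading term.  This time $wy$ lies in the lowest component of $b$.  Putting $h=k+18$, we conclude that $\fh$ contains a homogeneous matrix $c$ with an off-diagonal entry that involves a factor $w'$ of $z_h$.  By symmetry we may take this entry to be $c_{12}$.\\

The space $\fh$ is closed under brackets with $u\eps_{ij}$, for $i \neq j$ and $|u| \geq 2^k$.  For words $u_1,u_2,u_3$ of length at least $2^k$, we compute
\[ (u_1\eps_{21},(c,u_2\eps_{23})) = u_1c_{12}u_2\eps_{23}+u_2c_{32}u_1\eps_{21}, \]
and a further bracket with $u_3\eps_{31}$ gives
\[ u_1c_{12}u_2u_3\eps_{21} \in \fh. \]
Let $W$ be any factor of $x$ of length at least $2^{h+6}$.  Since copies of $z_h$ occur with period $2^{h+3}$, we can write an occurrence of $W$ as $u_1w'u_2u_3$, where $w'$ lies within one of these copies, $|u_1| \geq 2^{h+4}$ and $|u_2|,|u_3| \geq 2^k$.  By Lemma \ref{words} (i), every occurrence of $u_1$ is followed by $w'$.  Since $c_{12}$ is homogeneous, $u_1c_{12}$ is a non-zero scalar multiple of $u_1w'$.  Hence $W\eps_{21} \in \fh$.

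For distinct $i,j,l$ we have $(W\eps_{ij},u\eps_{jl})=Wu\eps_{il}$ and $(u\eps_{li},W\eps_{ij})=uW\eps_{lj}$.  At most three such steps lead from $(2,1)$ to any off-diagonal position.  So Lemma \ref{diag} applies with $\ell=2^{h+6}+3 \cdot 2^k$, and $2\ell+1 \leq 2^{k+26}$.\end{proof}

\begin{cor}\label{hji}(i) If $1 \leq m<4^{k-2}$, then $\Ilhd_{p^m}(G) \geq G_{2^{k+26}}$.\\

(ii) Let $\ell \leq 2^{k_i-2}$.  Every subgroup of $G$ that is normalised by $G_\ell$ but not contained in it contains $G_{2^{r_i+29}}$.\\

(iii) The group $G$ is hereditarily just infinite.\end{cor}

\begin{proof}(i) By (\ref{index}) and Lemma \ref{words} (iii), the index of $G(J_k)$ exceeds $p^m$.  So the proposition applies to every normal subgroup of index at most $p^m$.\\

(ii) By Lemma \ref{recur} we have $G(J_{r_i+3}) \leq G_\ell$.  Apply the proposition with $k=r_i+3$.\\

(iii) The group $G$ is infinite, and a non-trivial normal subgroup of an open subgroup satisfies the hypothesis of (ii) for suitable $\ell$ and $i$.\end{proof}

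\section{Prescribing the obliquity functions}

For the group $G$ of a schedule, write
\[ I_m=\Ilhd_{p^m}(G), \qquad o(m)=\log_p \ob_G(p^m), \qquad o^*(m)=\log_p \ob^*_G(p^m). \]
In this section $C$ denotes an absolute constant, not always the same one.

\begin{prop}\label{est}The following hold for every schedule and all $i,m \geq 1$.\\

(i) If $m \geq 9 \cdot 4^{k_{i-1}+2}$, then $o(m) \geq Q(r_i)/256$.\\

(ii) If $m<4^{k_i-30}$, then $o^*(m) \leq CQ(r_i)$.\end{prop}

\begin{proof}(i) For $\delta \in \{0,1\}$, let $w_\delta$ be a word of length $2^{k_{i-1}+2}$ occurring at a mark of level $i$ and colour $\delta$.  It has at most $4^{k_{i-1}+2}$ non-empty factors.  Let $J$ be the monomial ideal spanned by the words that are not factors of $w_\delta$.  By (\ref{index}), $G(J)$ has index at most $p^m$, so $e_{12}(w_\delta) \notin I_m$.

Let $J^\delta$ be the closed ideal generated by $w_\delta$.  Then $G(J^\delta)$ is a normal subgroup not contained in $I_m$, and it is open since $G$ is just infinite.  By Lemma \ref{words} (i), $w_\delta$ occurs only at marks divisible by $2^{k_{i-1}+1}$, that is, at marks of level at least $i$.  By Lemma \ref{words} (ii), a factor of $x$ containing both $w_0$ and $w_1$ has length greater than $2^{r_i-1}$.  Therefore
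\[ \Ob_G(I_m) \leq G(J^0) \cap G(J^1) \leq G_{2^{r_i-1}}. \]
Now (\ref{index}), Lemma \ref{count} and (\ref{doubling}) give $o(m) \geq P(2^{r_i-1}) \geq Q(r_i)/256$.\\

(ii) By Corollary \ref{hji} (i), $I_m$ contains $G_\ell$ for $\ell=2^{k_i-2}$.  By part (ii) of that corollary, $\Ob^*_G(I_m)$ contains $G_{2^{r_i+29}}$.  So $o^*(m) \leq 9P(2^{r_i+29}) \leq CQ(r_i)$.\end{proof}

Suppose now that $n \preceq f$.  Then $f(n)$ is eventually at least a fixed positive power of $n$.  Put
\[ F(m)=\max\{m,\lceil \log_p f(p^m) \rceil\}. \]
This function is non-decreasing, and for large $m$ it is within a constant factor of $\log_p f(p^m)$.  Note also that the obliquity functions of a pro-$p$ group are constant on each interval $[p^m,p^{m+1})$.

\begin{proof}[Proof of Theorem A (i)]Certainly (c) implies (b), and (b) implies (a) by (\ref{trivial}).  Assume (a).  It is enough to find a schedule such that, for all $m \geq 1$,
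\begin{equation}\label{goal}F(m) \leq C\,o(144m), \qquad o^*(m) \leq CF(4^{32}m).\end{equation}

Starting from $k_0=0$, put $F_i=F(4^{k_{i-1}+2})$, and let $k_i$ be the greatest even integer with $F(4^{k_i}) \leq 32F_i$.  Then $k_i \geq k_{i-1}+2$ and $F_{i+1}>32F_i$.  Let $r_i$ be the least odd $m>k_i$ such that $Q(m) \geq F_i$.  This is a valid definition by recursion on $m$, because $t(m)$ depends only on the $k_j$ and on which of the $r_j$ are less than $m$.  Each $r_i$ is finite, since $Q(m) \geq 4^m$.  The proof of (\ref{doubling}) did not use any ordering of the $r_j$, so for odd $m$ we have
\begin{equation}\label{pending}k_i+2<m \leq r_i \quad \Longrightarrow \quad Q(m) \leq 32Q(m-2)<32F_i.\end{equation}
If $r_{i+1} \leq r_i$, then (\ref{pending}) gives $F_{i+1} \leq Q(r_{i+1})<32F_i$, which is false.  Hence the $r_i$ increase strictly, and we have a schedule.  Moreover
\[ F_i \leq Q(r_i) \leq 256F_i. \]
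The upper bound follows from (\ref{pending}) unless $r_i=k_i+1$.  In that case $t(r_i)=2$, and $Q(r_i)=8 \cdot 4^{k_i} \leq 8F(4^{k_i}) \leq 256F_i$.

Given $m$, take the least $i \geq 1$ with $m \leq 4^{k_i}$.  Then $4^{k_{i-1}} \leq m$, so Proposition \ref{est} (i) gives
\[ F(m) \leq 32F_i \leq 32Q(r_i) \leq C\,o(144m). \]
Next take the least $i$ with $m<4^{k_i-30}$.  Then $4^{k_{i-1}} \leq 4^{30}m$, so Proposition \ref{est} (ii) gives $o^*(m) \leq CF_i \leq CF(4^{32}m)$.  This proves (\ref{goal}).\end{proof}

For part (ii) we may not rescale $m$, so we must locate the exact points at which the obliquity jumps.

\begin{lem}\label{jump}Consider schedules with $k_1=30$, $r_i=k_i+1$ and $k_{i+1} \geq k_i+38$ for all $i \geq 1$.  For each $i \geq 1$ there is an integer $m_i \geq 4^{k_i-30}$, depending only on $k_1,\dots,k_i$, such that
\[ o^*(m) \leq C4^{k_i} \quad \text{for } m<m_i, \qquad o(m_i) \geq 4^{k_{i+1}-3}. \]\end{lem}

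\begin{proof}Put $k=k_i$, $\ell=2^{k+32}$ and $s=k+33$, so that $2\ell=2^s$.  We first describe the factors of length at most $2^s$.  If $v(N)$ is $s$ or $s+1$, then $W_s(N)$ covers no mark of level greater than $i$, and it depends only on $k_1,\dots,k_i$ and on $N$ modulo $2^{s+2}$.  If $v(N) \geq s+2$, then $N$ is $s$-plain.  In this case the non-central letters of $W_s(N)$ depend only on $k_1,\dots,k_i$, and all four central letters occur.  So the factors of $x$ of length at most $2^s$ depend only on $k_1,\dots,k_i$.

Now let $s+4 \leq h<k_{i+1}$.  No multiple of $2^s$ in $[3 \cdot 2^h,4 \cdot 2^h]$ is a mark.  On the other hand, every word $W_s(N)$ for which $N$ is not a mark is obtained with $N=3 \cdot 2^h+d2^s$ for some $1 \leq d \leq 15$, and so is a factor of $z_h$.  Hence the factors of $z_h$ of length at most $2^s$ are exactly those of these words.  They depend only on $k_1,\dots,k_i$, and not on $h$.  By Lemma \ref{diag}, the subgroup
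\[ S=G_\ell\,G(J_h)=G_\ell\,G(J_h+\fm^{2\ell+1}) \]
is therefore the same for all $h$ with $k+37 \leq h<k_{i+1}$.  Moreover the finite group $G/G_{2\ell+1}$ and its subgroup $S/G_{2\ell+1}$ depend only on $k_1,\dots,k_i$.

Let $m_i$ be the least $m$ such that $S \not\le I_m$.  Let $w$ be a word of length $2^{k+2}$ occurring at a mark of level $i+1$.  As in the proof of Proposition \ref{est} (i), $w$ occurs only at marks of level greater than $i$, so $e_{12}(w) \in S$, while $e_{12}(w) \notin I_m$ for $m=9 \cdot 4^{k+2}$.  Hence $m_i<4^{k+4}$.  By Corollary \ref{hji} (i), every normal subgroup of index at most $p^{m_i}$ contains $G_\ell$.  So $m_i$ can be computed in $G/G_{2\ell+1}$, and depends only on $k_1,\dots,k_i$.  By Lemma \ref{recur} we have $S \leq G_{2^{k-2}}$, so Corollary \ref{hji} (i) also gives $m_i \geq 4^{k-30}$.

If $m<m_i$, then $I_m$ contains both $G_\ell$ and $G(J_{k+37})$.  By Proposition \ref{key}, $\Ob^*_G(I_m)$ contains $G_{2^{k+63}}$.  Since $t \leq 2$ for these schedules, Lemma \ref{count} gives $o^*(m) \leq C4^k$.  Finally, $I_{m_i}$ contains $G_\ell$ but not $S$, so it does not contain the open normal subgroup $G(J_h)$ for $h=k_{i+1}-1$.  By (\ref{index}) and Lemma \ref{words} (iii), $o(m_i) \geq 4^{h-2}$.\end{proof}

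\begin{proof}[Proof of Theorem A (ii)]We build a schedule of the kind in the lemma.  Once $k_1,\dots,k_i$ have been chosen, $m_i$ is determined.  Let $k_{i+1}$ be the least even integer with $k_{i+1} \geq k_i+38$ and $4^{k_{i+1}} \geq F(m_i)$.  Since $F(m_i) \geq m_i \geq 4^{k_i-30}$, we have $4^{k_{i+1}} \leq CF(m_i)$.

The $m_i$ tend to infinity, and $o(m_i) \geq F(m_i)/64$ for every $i$.  Every $m \geq m_1$ satisfies $m_i \leq m<m_{i+1}$ for some $i$, and then
\[ o(m) \leq o^*(m) \leq C4^{k_{i+1}} \leq CF(m_i) \leq CF(m). \]
So $\ob_G$ and $\ob^*_G$ both have type $f$.\end{proof}

\section{Simple envelopes and commensurability}

We use the following inequalities from \cite[Theorem C]{Reid}.  If $H$ is an open subgroup of index $h$ in a just infinite profinite group $G$, and its core has index $d$, then $\ob_G(hn) \leq h\,\ob_H(n)$ for large $n$, and $h\,\ob^*_H(n) \leq \ob^*_G(dn^h)$ for all $n$.  It follows that for hereditarily just infinite groups $G$ and $K$,
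\begin{equation}\label{invariant}\ob_K \preceq \ob^*_G \quad \text{whenever $G$ and $K$ are commensurable.}\end{equation}

\paragraph{Definition}Let $A_k \subseteq \mcM$ be the ring of block diagonal matrices $\mathrm{diag}(B,B,\dots)$ with $B \in M_{2^k}(\bF_p)$.  Write $\beta_{ab}$, for $1 \leq a,b \leq 2^k$, for its matrix units.  The rings $A_k$ form an ascending chain; let $A$ be their union.\\

These matrices need not be upper triangular, but they multiply long words into long words.

\begin{lem}\label{mult}Fix a schedule and an integer $k$.  For all large $\ell$, both $A_k\fm^{\ell+2^k}$ and $\fm^{\ell+2^k}A_k$ are contained in $\fm^\ell$.\end{lem}

\begin{proof}By (R2) there is $R \geq k$ such that, for $n$ not divisible by $2^k$, the letter $x_n$ depends only on $n$ modulo $2^R$.  Let $\ell \geq 2^{R+1}$, and let $w$ be a factor of length at least $\ell+2^k$.  The positions at which $w$ occurs lie in a single class modulo $2^R$.  If they are not congruent to $b$ modulo $2^k$, then $\beta_{ab}w=0$.  Otherwise $\beta_{ab}w$ has an entry $1$ in position $(n+a-b,n+|w|)$ for each $n$ at which $w$ occurs, and no other non-zero entries.

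For such an $n$, put $w'=x_{n+a-b} \cdots x_{n+|w|-1}$.  This word is obtained from $w$ by adding or deleting fewer than $2^k$ initial letters, all at positions not divisible by $2^k$.  So $w'$ does not depend on $n$.  As $|w'| \geq 2^{R+1}$, the occurrences of $w'$ also lie in a single class modulo $2^R$, so each of them arises in this way from an occurrence of $w$.  Hence $\beta_{ab}w=w'$.  The same argument at the other end of $w$ deals with $w\beta_{ab}$.  The lemma follows by multiplying sums term by term.\end{proof}

\begin{proof}[Proof of Theorem B]Let $G$ be the group of any schedule.  Let $L$ be the abstract subgroup of $\GL_3(\mcM)$ generated by $G$ and all $e_{ij}(\beta)$ with $\beta \in A$.  Let $Z$ consist of the elements of $L$ that are scalars from $\bF_p^\times$.  Then $Z$ is finite and central, and $Z \cap G=1$.  We show that $L/Z$ is the required simple group.\\

First we give $L$ a topology.  Let $h=e_{ij}(\beta)$ with $\beta \in A_k$, and let $\ell$ be large.  Suppose $|w| \geq \ell+2^k$ and $(a,b) \neq (j,i)$.  Then $he_{ab}(w)h^{-1}$ is a product of elementary matrices with entries among $w$, $\beta w$ and $-w\beta$, so it lies in $E_\ell$ by Lemma \ref{mult}.  By (\ref{stein}), the same conclusion holds for $(a,b)=(j,i)$ if $|w| \geq \ell'=2(\ell+2^k)$.  By Lemma \ref{mult} again, conjugation by $h$ maps $1+M_3(\fm^{\ell'})$ continuously into $1+M_3(\fm)$.  Using Lemma \ref{diag}, we obtain
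\[ hG_{2\ell'+1}h^{-1} \leq hE_{\ell'}h^{-1} \leq E_\ell \leq G_\ell. \]
Since the $G_\ell$ are also normal in $G$, they form a base at the identity for a group topology on $L$, in which $G$ is compact and open.\\

Let $N$ be an abstract normal subgroup of $L$, and put $M=N \cap G$.  Let $T$ be the sum of the four letters, which is the matrix with entries $1$ in the positions $(n,n+1)$.  Then $T^\ell$ is the sum of all words of length $\ell$, and right multiplication by $T$ is injective on $\mcM$.

Suppose $M=1$, and let $h \in N$.  For large $\ell$ we have $[h,G_\ell] \subseteq M$, so $h$ commutes with $w\eps_{ij}$ for all $i \neq j$ and all sufficiently long words $w$.  Thus $h_{ji}w=0$ and $h_{ii}w=wh_{jj}$.  Summing over the words of a given length, we see that $h$ is diagonal with three equal entries $\zeta \in \mcM$, and that $\zeta$ commutes with all long words.  Given $n \neq n'$, Lemma \ref{words} (i) provides a long word $w$ that occurs at $n'$ but not at $n$.  Comparing the $(n,n'+|w|)$ entries of $\zeta w$ and $w\zeta$ gives $\zeta_{nn'}=0$.  So $\zeta$ is diagonal.  As it commutes with all large powers of $T$, it is scalar.  Hence $N \leq Z$.

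Suppose instead that $M \neq 1$.  Its closure $U$ is then open in $G$, so $U$ is generated by finitely many elements $g_1,\dots,g_d$ of $M$.  Every element of the closed derived subgroup $U'$ of such a pro-$p$ group has the form $[u_1,g_1] \cdots [u_d,g_d]$ with $u_j \in U$ (see the proof of \cite[Proposition 1.19]{DDMS}).  So $U' \leq M$.  By (\ref{stein}), $U'$ contains $E_\ell$ for some $\ell$.  Thus $M$ is open and contains every $e_{ij}(T^\ell)$.  Whenever $2^k>\ell$, the matrix units of $A_k$ satisfy
\[ \beta_{a,1}T^\ell\beta_{\ell+1,b}=\beta_{ab}. \]
So (\ref{stein}) shows that $N$ contains $e_{ij}(\beta)$ for all $\beta \in A$.  It therefore contains $e_{ij}(\alpha)=[e_{il}(1),e_{lj}(\alpha)]$ for all $\alpha \in \fm$.  Hence $M$ is dense as well as open in $G$, and $N=L$.\\

Thus $L/Z$ is abstractly simple and has $G$ as an open subgroup.  The matrices $e_{ij}(\beta)$ with $\beta \in A_k$ generate a copy of $\SL_{3 \cdot 2^k}(\bF_p)$.  Every finite group embeds in one of these so as to meet the scalars trivially, and hence embeds in $L/Z$.  In particular $L/Z$ contains elementary abelian $q$-groups of unbounded rank for every prime $q$, so it is not linear over any field.

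Finally, the functions $\lceil \exp((\log n)^s) \rceil$, for real $s \geq 1$, are pairwise inequivalent under $\approx$.  By (\ref{invariant}), the corresponding groups from Theorem A (i)(c) are pairwise incommensurable.\end{proof}

\paragraph{Remark}The group $L$ is the ascending union of its open subgroups $\langle G,e_{ij}(A_k) \mid i \neq j \rangle$.  Each of these is proper, since the entries of its elements are block upper triangular with blocks of size $2^k$.  This is why $L/Z$ is not compactly generated.

\begin{lem}\label{tail}If the sets of pairs $(k_i,r_i)$ of two schedules have finite symmetric difference, then the groups of the schedules are commensurable.\end{lem}

\begin{proof}The two sequences $x$ and $x'$ differ only at positions of bounded valuation.  By (R2), there is $R$ such that both sequences have period $2^R$ on the set of all positions with valuation up to that bound.  Let $\ell \geq 2^{R+1}$.  If the words of length $\ell$ at $n$ and $n'$ agree in one of the sequences, then $n \equiv n' \pmod{2^R}$, so they agree in the other as well.  Hence the factors of $x$ of length $\ell$ and those of $x'$ give the same set of matrices in $\mcM$.  For large $\ell$ the two schedules therefore have the same ideals $\fm^\ell$ and the same groups $E_\ell$.  By Lemma \ref{diag}, $E_\ell$ is open in both of their groups.\end{proof}

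\begin{proof}[Proof of Theorem C]Let $\mcS$ be the space of infinite sets $X=\{k_1<k_2<\cdots\}$ of positive even integers.  It is a dense $G_\delta$ subset of a Cantor space.  Let $G_X \in \mcG$ be the group of the schedule with $r_i=k_i+1$, with its $24$ standard generators.  For each word, the set of $X$ for which it is a factor of $x$ is open.  So $X \mapsto G_X/(G_X)_\ell$ is Borel for each $\ell$, and hence so is the pointwise limit $X \mapsto G_X$.

Suppose $\varphi$ is a function as in the statement.  By Lemma \ref{tail}, $\varphi(G_X)$ is unchanged when $X$ is altered in finitely many places.  These alterations form a topologically transitive group of homeomorphisms of $\mcS$, so every invariant Borel set is meagre or comeagre \cite[Theorem 8.46]{Kec}.  Hence $\varphi(G_X)$ is constant on a comeagre set $\mcS_0$.  By (\ref{invariant}), there is a single non-decreasing $g: \bN \to \bN$ such that $\ob_{G_X} \preceq g$ for all $X \in \mcS_0$.

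Put $n(k)=p^{9 \cdot 4^{k+2}}$ and $\psi(k)=g(n(k)^k)^k$.  For $X \in \mcS_0$ and all large $i$, Proposition \ref{est} (i) gives
\[ k_{i+1} \leq \ob_{G_X}(n(k_i)) \leq \psi(k_i). \]
But for each $j$, the set of $X$ such that $k_{i+1}>\psi(k_i)$ for some $i \geq j$ is open and dense.  So $\mcS_0$ is meagre as well as comeagre, a contradiction.\end{proof}

\end{document}
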